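# A short proof of Fock positivity for Wick algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Jørgensen, Schmitt and Werner gives three sufficient conditions for positivity of the Fock representation of a Wick algebra, and states that all three are sharp. We give a short self-contained proof. The two non-braided conditions are cases of one exact spectral criterion, proved by one induction and one diagonal example. The braided case follows from one step of Zagier's factorization, without Coxeter groups. An optional appendix gives a new proof of the braided case that uses no continuity argument.

## 1. Statement, earlier proofs, and what is new

Consider the relations

$$a_ia_j^*=\delta_{ij}1+\sum_{k,l}T_{ij}^{kl}\,a_l^*a_k,\qquad T_{ji}^{lk}=\overline{T_{ij}^{kl}},\qquad 1\le i,j\le d.$$

Let $H=\mathbb C^d$, with orthonormal basis $(e_i)$. Define a self-adjoint operator on $H\otimes H$ by

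$$T(e_j\otimes e_k)=\sum_{i,l}T_{ij}^{kl}\,e_i\otimes e_l .$$

Write $T_i$ for $T$ acting on tensor factors $i,i+1$. This is the convention of [JSW, §2]. The introduction of [JSW] uses the transpose, which changes neither the spectrum nor the validity of the braid relation.

The *Fock representation* acts on $\bigoplus_{n\ge0}H^{\otimes n}$, where $H^{\otimes0}=\mathbb C\Omega$. It is determined by $a_j^*\xi=e_j\otimes\xi$, $a_i\Omega=0$, and the relations. The *Fock form* $\langle\cdot,\cdot\rangle_T$ is the Hermitian form with $\langle\Omega,\Omega\rangle_T=1$ for which $a_i$ and $a_i^*$ are adjoint.

**Theorem 1** ([JSW, Theorem 0.1.1]; part (c) is due to Bożejko and Speicher [BS]). *The Fock form is positive semidefinite if any one of the following holds:*

- *(a) $\|T\|\le 1/2$;*
- *(b) $T\ge0$;*
- *(c) $T_1T_2T_1=T_2T_1T_2$ and $\|T\|\le1$.*

*The bounds $1/2$, $0$ and $1$ are best possible.*

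### Earlier proofs

The only proofs in full generality that I know are the original ones. Later accounts, such as [CL, Theorem 2.2], refer to them. They consist of five separate arguments.

| Claim | Earlier argument |
|---|---|
| (a) | A Neumann series and a deformation to $T=0$ [JSW, 2.3.2] |
| (b) | A rank-one decomposition of $T$ and a computation in coordinates [JSW, 2.5.1] |
| Sharpness of (a) | A boundedness theorem, using operator monotonicity of the square root, and a completely positive map that excludes bounded representations [JSW, 2.3.1, 2.3.3] |
| Sharpness of (b) | A separate computation in degree three [JSW, 2.5.2] |
| (c) | Reduced words, parabolic coset decompositions, the Euler–Solomon formula, and a deformation to $T=0$ [BS, §2] |

Special cases of (c) have other proofs. Zagier [Z] treated multiples of the flip by factorizing the Gram matrix. Meljanac and Svrtan [MS] extended his method to the $q_{ij}$-relations. The factorization was lifted to the braid group in [DKKT], and Bożejko [B] used it to obtain lower bounds.

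### What is new

**1. The first four rows of the table are replaced by one argument, which proves more.** For $\beta\ge0$ put $s_0=0$ and $s_{n+1}=1+\beta s_n$, so that $s_n=1+\beta+\dots+\beta^{n-1}$.

**Theorem 2.** *Let $\alpha,\beta\ge0$ and $n\ge0$. The Fock form is positive semidefinite in degree $n+1$ for every $H$ and every $T$ with $-\alpha\le T\le\beta$ if and only if $\alpha s_n\le1$. Consequently, it is positive semidefinite in all degrees for all such $T$ if and only if*

$$\alpha=0\qquad\text{or}\qquad\alpha+\beta\le1 .$$

The proof uses no inverses, functional calculus or deformation. A related two-sided estimate appears in [JSW, §2.4] for representations already assumed positive and bounded. Here it is applied degree by degree, so that it proves positivity. I have not found Theorem 2 in the literature.

**2. The Coxeter theory is removed from (c).** Section 4 obtains the general theorem by subtracting two recursions, without mentioning permutations. I claim no novelty for the ingredients of that section. The identity is one step of Zagier's factorization (compare the proof of [MS, Proposition 1.8.4]), and the continuity argument is that of [F, Z, BS].

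**3. The continuity argument can also be removed.** The appendix proves (c) by a direct induction, which I believe is new. It is longer than Section 4 and is not needed for Theorem 1.

Sections 2–4 contain the entire proof of Theorems 1 and 2. They use no result from the references.

## 2. The recursion

For an operator $X$, write $X'=1_H\otimes X$. Different degrees are orthogonal for the Fock form, because the $a_i$ lower degree and annihilate $\Omega$. Define operators on $H^{\otimes n}$ by

$$\langle\xi,\eta\rangle_T=\langle\xi,P_n\eta\rangle,\qquad R_n\xi=\sum_i e_i\otimes a_i\xi\quad(n\ge1).$$

Then $P_0$, $P_1$ and $R_1$ are identity operators. For $\xi\in H^{\otimes n}$ with $n\ge1$, the relations give

$$R_{n+1}(e_j\otimes\xi)=e_j\otimes\xi+\sum_{i,k,l}T_{ij}^{kl}\,e_i\otimes e_l\otimes a_k\xi .$$

Adjointness gives $\langle e_i\otimes\xi,\eta\rangle_T=\langle\xi,P_na_i\eta\rangle$. These two equations say that

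$$R_{n+1}=1+T_1R_n',\qquad P_{n+1}=P_n'R_{n+1},\tag{1}$$

which is the recursion of [JSW].

Taking adjoints in $P_n=P_{n-1}'R_n$ gives $P_n'=(R_n')^*P_{n-1}''$. Substitute this into the second term of $P_{n+1}=P_n'+P_n'T_1R_n'$:

$$\boxed{P_{n+1}=P_n'+(R_n')^*\,(T\otimes P_{n-1})\,R_n'.}\tag{2}$$

This step uses self-adjointness only of $P_{n-1}$ and $P_n$. So (2) also confirms, by induction, that every $P_n$ defined by (1) is self-adjoint.

## 3. Theorem 2, cases (a) and (b), and their sharpness

**Sufficiency.** Let $-\alpha\le T\le\beta$. We show by induction on $n$ that $\alpha s_n\le1$ implies

$$0\le(1-\alpha s_n)P_n'\le P_{n+1}\le s_{n+1}P_n'.\tag{3}$$

For $n=0$ this is trivial. Let $n\ge1$, and abbreviate

$$P=P_n,\qquad B=P_{n-1}',\qquad R=R_n,\qquad s=s_n\ge1.$$

The $s_k$ are nondecreasing, so induction gives $P_{n-1}\ge0$ and $0\le P\le sB$. Since $P=BR=R^*B$, we have $PR=R^*P=R^*BR$, and therefore

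$$s\,(sP-R^*BR)=(s-R)^*P(s-R)+R^*(sB-P)R\ \ge\ 0 .$$

Thus $R^*BR\le sP$. Also $-\alpha B'\le T\otimes P_{n-1}\le\beta B'$, because $P_{n-1}\ge0$. Inserting these bounds in (2) gives

$$-\alpha sP'\le P_{n+1}-P'\le\beta sP',$$

which is (3).

**Necessity.** Take $H=\mathbb C^2$. Let $T$ multiply $e_i\otimes e_j$ by $\beta$ if $i=j$, and by $-\alpha$ otherwise. By (1), $R_ne_1^{\otimes n}=s_ne_1^{\otimes n}$, and

$$P_{n+1}(e_2\otimes e_1^{\otimes n})=s_1\cdots s_n\,(1-\alpha s_n)\;e_2\otimes e_1^{\otimes n}.$$

This eigenvalue is negative if $\alpha s_n>1$.

Finally, $\sup_ns_n$ equals $(1-\beta)^{-1}$ for $\beta<1$ and is infinite otherwise. This proves Theorem 2. ∎

Case (a) is $\alpha=\beta=1/2$. Case (b) is $\alpha=0$, $\beta=\|T\|$. The example with any $\alpha=\beta>1/2$ shows that (a) is sharp. The example with $\beta=1$ and any $\alpha>0$ shows that (b) is sharp.

## 4. Case (c) and its sharpness

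On $H^{\otimes(n+1)}$ put $C=T_1T_2\cdots T_n$, and write $R_n$ for $R_n\otimes1$. For $1\le i<n$, distant factors commute and the braid relation gives

$$CT_i=T_1\cdots T_{i-1}\,(T_iT_{i+1}T_i)\,T_{i+2}\cdots T_n=T_{i+1}C.$$

By (1), $R_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}$. Hence $R_n'C=CR_n$, and

$$R_{n+1}=C+R_n,\qquad R_{n+1}C=(1+T_1R_n')C=C+T_1CR_n .$$

Subtracting,

$$\boxed{R_{n+1}(1-C)=(1-T_1C)R_n.}\tag{4}$$

If $\|T\|<1$, then $1-C$ and $1-T_1C$ are invertible. By (4) and induction every $R_n$ is invertible, and by (1) so is every $P_n$.

Now let $\|T\|\le1$. The operators $tT$, $0\le t\le1$, also satisfy the braid relation. Let $m(t)$ be the least point of the spectrum of the self-adjoint operator $P_n(tT)$. Then $m$ is continuous, $m(0)=1$, and $m(t)\ne0$ for $t<1$. Hence $m(1)\ge0$, which proves (c).

For sharpness, take $H=\mathbb C$ and $T=-c$ with $c>1$. The braid relation holds, and $P_2=1-c<0$. Theorem 1 is proved. ∎

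**Remark.** With (1) as the definition of $P_n$, the proof applies unchanged to a bounded self-adjoint $T$ when $H$ is any Hilbert space. It also gives the strict versions in [JSW, 2.3.2, 2.5.1, 2.6.3]:

- In case (a), inequality (3) gives $P_n\ge2^{-n(n-1)/2}$.
- In case (b), it gives $P_{n+1}\ge P_n'\ge1$.
- In case (c) with $\|T\|<1$, we have $m(1)>0$.

## Appendix. Case (c) without continuity

Here all spaces are finite-dimensional, as in Theorem 1. The argument works directly at $\|T\|=1$ and inverts no operator.

View $u\in S_n$ as the ordering $u(1),\dots,u(n)$ of $n$ letters. Say that $v$ is *between* $u$ and $w$ if every pair of letters ordered differently by $v$ and $w$ is ordered alike by $u$ and $v$. Equivalently, $v$ lies on a shortest chain of adjacent swaps from $u$ to $w$. Such a chain swaps each pair at most once.

An *$n$-system* consists of finite-dimensional Hilbert spaces $H_u$, for $u\in S_n$, and contractions $K(u,v):H_v\to H_u$ such that $K(u,u)=1$, $K(u,v)^*=K(v,u)$, and

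$$K(u,v)K(v,w)=K(u,w)\quad\text{whenever $v$ is between $u$ and $w$.}$$

**Proposition 3** (compare [BS, Theorem 1.1]). *For every $n$-system, the form*

$$[\xi,\eta]=\sum_{u,v}\langle\xi_u,K(u,v)\eta_v\rangle$$

*on $\bigoplus_uH_u$ is positive semidefinite.*

*Proof.* The case $n=1$ is trivial. For $n\ge2$ we construct an $(n-1)$-system with the same form. For $p\in S_{n-1}$, let $p_j$ be obtained by inserting the letter $z=n$ at position $j$. Put $E_p=\bigoplus_{j=1}^nH_{p_j}$.

*Step 1: the form is positive semidefinite on each $E_p$.* This is the standard computation for a chain of contractions. Put $K_j=K(p_j,p_{j+1})$, so that $K(p_i,p_j)=K_i\cdots K_{j-1}$ for $i<j$. Given $\xi=(\xi_j)\in E_p$, set $y_n=\xi_n$ and $y_j=\xi_j+K_jy_{j+1}$. Then

$$[\xi,\xi]=\sum_{j=1}^n\|y_j\|^2-\sum_{j=1}^{n-1}\|K_jy_{j+1}\|^2\ge0 .$$

Let $\widehat H_p$ be the Hilbert space obtained from $E_p$ by dividing out its null vectors. Write $\hat\xi$ for the class of $\xi$.

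*Step 2: adjacent orderings.* Suppose $q\in S_{n-1}$ has the letters $ab$ in positions $k-1,k$, and $r$ is obtained by swapping them. Define $\pi_{qr}:E_r\to E_q$ to be $K(q_j,r_j)$ on $H_{r_j}$ for $j\ne k$. On $H_w$, where $w=r_k$, define it to be

$$K(q_{k-1},w)-K(q_k,w)+K(q_{k+1},w).$$

(This is modelled on the Burau representation and the Long–Moody construction [L].) We claim that, whenever $a$ precedes $b$ in $u\in S_n$,

$$[\xi,\pi_{qr}\eta]=[\xi,\eta]\qquad(\xi\in H_u,\ \eta\in E_r).\tag{5}$$

For $\eta\in H_{r_j}$ with $j\ne k$, this holds because $q_j$ is between $u$ and $r_j$. For $\eta\in H_w$ we must show

$$K(u,q_{k-1})K(q_{k-1},w)-K(u,q_k)K(q_k,w)+K(u,q_{k+1})K(q_{k+1},w)=K(u,w).$$

The four orderings differ only in three consecutive positions, where they read

$$q_{k-1}:zab,\qquad q_k:azb,\qquad q_{k+1}:abz,\qquad w:bza .$$

Both $q_{k-1}$ and $q_{k+1}$ are between $q_k$ and $w$. In $u$, either $z$ precedes $b$ or $a$ precedes $z$.

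- If $z$ precedes $b$, then $q_{k-1}$ is between $u$ and $w$, so the first term is $K(u,w)$. Also $q_k$ is between $u$ and $q_{k+1}$. The third term is therefore $K(u,q_k)K(q_k,q_{k+1})K(q_{k+1},w)$, which cancels the second.
- If $a$ precedes $z$, the same argument applies with $q_{k-1}$ and $q_{k+1}$ exchanged.

*Step 3: these maps induce contractions.* Apply (5) to both $\pi_{qr}$ and $\pi_{rq}$:

$$[\xi,\pi_{qr}\eta]=[\xi,\eta]=[\pi_{rq}\xi,\eta]\qquad(\xi\in E_q,\ \eta\in E_r).$$

By Cauchy–Schwarz, the two maps preserve null vectors. They thus induce mutually adjoint maps $\hat\pi_{qr}$ and $\hat\pi_{rq}$.

The operator $\pi_{rq}\pi_{qr}$ preserves each $H_{r_j}$ with $j\ne k$, so it is block triangular. Its diagonal blocks are $K(q_j,r_j)^*K(q_j,r_j)$ for $1\le j\le n$; for $j=k$ the two minus signs cancel. Its eigenvalues therefore lie in $[0,1]$. The same is true of its quotient $\hat\pi_{qr}^*\hat\pi_{qr}$, so $\|\hat\pi_{qr}\|\le1$.

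*Step 4: induction.* For $p,r\in S_{n-1}$, choose a shortest chain of adjacent swaps $p=p^0,p^1,\dots,p^m=r$. Define the contraction

$$L(p,r)=\hat\pi_{p^0p^1}\cdots\hat\pi_{p^{m-1}p^m}.$$

The pair swapped at step $i$ has the same order in $p$ as in $p^{i-1}$. Repeated use of (5) gives

$$\langle\hat\xi,L(p,r)\hat\eta\rangle=[\xi,\eta]\qquad(\xi\in E_p,\ \eta\in E_r).$$

Hence $L(p,r)$ is independent of the chain, $L(p,p)=1$, and $L(p,r)^*=L(r,p)$. Concatenating shortest chains shows that $L$ is an $(n-1)$-system. For $\xi=\sum_p\xi_p$ with $\xi_p\in E_p$, induction now gives

$$[\xi,\xi]=\sum_{p,r}\langle\hat\xi_p,L(p,r)\hat\xi_r\rangle\ge0.\qquad∎$$

**Deduction of (c).** Let $\tau_i=(i,i+1)$. Matsumoto's theorem [M] states that any two reduced words for a permutation are connected by the moves $\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1}$ and $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|\ge2$. So replacing each $\tau_i$ by $T_i$ in a reduced word for $\sigma$ gives a well-defined contraction $T(\sigma)$. Then $H_u=H^{\otimes n}$ and $K(u,v)=T(u^{-1}v)$ form an $n$-system.

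Each $\sigma\in S_n$ is uniquely $\rho\,\tau_1\cdots\tau_k$ with $\rho(1)=1$ and $0\le k<n$, and the lengths add. Thus (1) gives $P_n=\sum_\sigma T(\sigma)$. Taking $\xi_u=x$ for every $u$ in Proposition 3 yields $n!\,\langle x,P_nx\rangle\ge0$. ∎
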